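\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\GC}{G_{\bbC}}
\newcommand{\NC}{N_{\bbC}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
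\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\let\wh=\widehat
\let\ov=\overline

\title{\bf Analytic discs in maximal ideal spaces of invariant function
algebras on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the polynomially convex hull of any orbit of a compact
linear group is generated by analytic discs. If the closure of the
complex orbit is normal, then the hull is the closure of the union of
the discs attached to the orbit; if, in addition, the complex stable
subgroup is connected, then rational discs suffice. In general, the
operation of attaching discs has to be repeated, at most as many times
as the dimension of the complex orbit. For an arbitrary invariant
function algebra on a homogeneous space of a compact Lie group, we
describe the part of the maximal ideal space that lies in the complex
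orbit. The translates of a domain in a complex Lie subgroup are dense
in it, and each of their points is the centre of an attached disc. It
follows that every invariant algebra which is not self-adjoint has a
nontrivial analytic structure. We also extend the infinite dimensional
Hilbert--Mumford criterion from spherical orbits to all orbits.
\end{abstract}

\section*{Introduction}

Let $G$ be a compact Lie group, not necessarily connected, and let $M$
be a homogeneous space of $G$. By an {\it invariant algebra on $M$} we
mean a closed $G$-invariant subalgebra $A\subseteq C(M)$ containing the
constants. Our subject is the analytic structure in its maximal ideal
space $\cM_A$. In the basic case, $M=Gv$ is an orbit in a finite
dimensional complex $G$-module and $A=P(M)$ is the uniform closure of
the polynomials; then $\cM_A$ is the polynomially convex hull $\wh M$.
Every finitely generated invariant algebra has this form, and every
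$\cM_A$ is an inverse limit of such hulls. For instance, the hull of
$\mathrm U(n)$ is the matrix ball. It is filled by matrix inner
functions, that is, by analytic discs with unitary boundary values. We
show that this picture extends to all orbits.

We say that an analytic disc is {\it attached} to a compact set $Q$ if
almost all its radial limits belong to $Q$. Let $\De(Q)$ be the closure
of the union of these discs. Always $\De(Q)\subseteq\wh Q$, but a
nontrivial hull may contain no disc at all \cite{St}. Now let $M=Gv$ be
any orbit and let $Y$ be the closure of the complex orbit $\GC v$. We
prove (Theorem~\ref{orbit}) that
\begin{align*}
\wh M&=\De(M)&&\text{if $Y$ is normal,}\\
\wh M&=\De^n(M)&&\text{in all cases, where $n=\dim_\bbC Y$.}
\end{align*}
The iteration cannot be avoided, even for $G=\mathrm U(2)$. If $Y$ is
normal and the stable subgroup of $v$ in $\GC$ is connected, then the
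answer is algebraic (Theorem~\ref{ratio}): $\wh M$ is the closure of
the set of points $(\gamma v)(0)$, where $\gamma$ runs over the
rational loops in $G$ such that $\gamma v$ has no poles in the unit
disc.

These results rest on a theorem which requires neither normality nor
finite generation. The functions in $A$ of finite $G$-type extend to
$\GC$. The evaluations at points of $\GC$ which are bounded on $A$ form
an open neighbourhood of $M$ in $\cM_A$; we call it the {\it principal
part}. Theorem~\ref{princ} provides a complex Lie subgroup
$\NC\subseteq\GC$ and a domain $D\subseteq\NC$ such that the
$G$-translates of $D$ are dense in the principal part. Each of their
points is the centre of a disc in $\cM_A$ attached to $M$. As a
consequence, $\cM_A$ contains a nonconstant attached disc whenever $A$
is not self-adjoint.

The study of invariant algebras goes back to Arens and Singer
\cite{AS}, who dealt with abelian groups. Gichev \cite{Gi06} described
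$\cM_A$ for bi-invariant algebras on compact groups. There, $\cM_A$ is
a semigroup and its analytic structure comes from one parameter
subsemigroups; our domain $D$ is then the open complex semigroup
attached to the identity in \cite[Section~6]{Gi06}. That paper also
contains partial results for spherical spaces, and the problem for
general homogeneous spaces is stated in \cite{Gi07}. Maximal ideal
spaces are known for unitarily invariant algebras on spheres
\cite{Kan}. Hulls of orbits are known for isotropy groups of bounded
symmetric domains \cite{KZ,Kau} and for finite extensions of tori with
connected complex orbits \cite{Gi07}; see \cite{Ul} for related recent
work. For general orbits, Gichev and Latypov \cite{GL} found a
criterion of polynomial convexity and attached an annulus or a strip to
each orbit that fails it. Their construction does not determine the
hull. For algebras that are not finitely generated, the presence of
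analytic structure is recorded in \cite{Gi08} as a property of all
known examples.

We use two classical tools. The first is Poletsky's method of discs
\cite{Po,BS}. It produces discs with most of the boundary near a given
set, but in general these discs leave the hull. The second is the
factorization theorem of Wiener and Masani \cite{WM}, which Donaldson
\cite{Do} and Coifman and Semmes \cite{CS} treated as a Dirichlet
problem. It lets us move the boundary of a disc along complex orbits,
with control of the centre. The two tools have been combined before.
Drinovec Drnov\v sek and Forstneri\v c \cite{DF2} modified discs by
scalar holomorphic factors in their work on circled sets, and Roy
\cite[Section~4]{Roy} used matrix factorization together with Poletsky
discs for matrix means and for hulls of similarity orbits. The main
difficulty in our setting is that the complex orbit need not be closed.
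A small exceptional part of the boundary of a Poletsky disc may then be
arbitrarily far from $M$ in the geometry of the orbit, so that a single
correction is not enough. We overcome this by an iteration inside the
hull, and by gluing loops with poles.

Two questions are left open. We do not know whether, for normal $Y$,
each point of $\wh M$ itself lies on an attached disc. Also, if $A$ is
not finitely generated, then the complement of the principal part is
described here only through the inverse limit of hulls of orbits.

The paper is organized as follows. Section~1 fixes the notation and
lists the known results that we use. Section~2 deals with factorization
and gluing of discs in $\GC$. The principal part is described in
Section~3. In Section~4, we find the hulls of orbits and show that
attached discs also determine the algebra, up to normalization.
Rational discs are the subject of Section~5, and Section~6 contains
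examples. In Section~7, we remove the assumption that the orbit is
spherical from the Hilbert--Mumford criterion of \cite{Gi06}.

\section{Preliminaries}

We denote by $\bbD$ and $\bbT$ the open unit disc and the unit circle,
and by $\si$ the normalized arc length on $\bbT$. An integral without
further indication is taken over $\bbT$ with respect to $\si$. We
assume that $G\subseteq\mathrm{SU}(m)$, so that $\GC=G\exp(i\frg)$ is
an algebraic subgroup of $\mathrm{SL}(m,\bbC)$; its identity is $e$.
The function
\[
\ell(x)=\log\max\{\|x\|,\|x^{-1}\|\}
\]
is continuous, proper, and plurisubharmonic on $\GC$. It vanishes
exactly on $G$, and $\ell(x^{-1})=\ell(x)$,
$\ell(xy)\leq\ell(x)+\ell(y)$. Let $\cB$ be the group of all bounded
holomorphic mappings $\bbD\to\GC$. The same letter stands for a bounded
holomorphic mapping and for its radial boundary values.

Varieties are complex and reduced. They may be reducible, with
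components of different dimensions. Topological terms refer to the
classical topology unless the Zariski topology is mentioned. An affine
$\GC$-variety $X$ is regarded as a closed subvariety of a finite
dimensional module. Thus $\wh Q\subseteq X$ for compact $Q\subseteq X$.
If $Q\subseteq X$ is closed and $G$-invariant, put
\[
d_Q(x)=\inf\{\ell(a):\ a\in\GC,\ ax\in Q\}\in[0,\infty].
\]
This includes the case of $X=\GC$ with the action by left translations.
The infimum is attained when it is finite. The function $d_Q$ is lower
semicontinuous, its zero set is $Q$, and
\begin{equation}\label{lipsc}
d_Q(ax)\leq d_Q(x)+\ell(a).
\end{equation}
In particular, it is finite and continuous on each $\GC$-orbit that
meets $Q$.

An {\it analytic disc} in $\cM_A$ is a mapping $\la:\bbD\to\cM_A$ such
that $f\circ\la$ is holomorphic for all $f\in A$. In an affine variety,
it is a bounded holomorphic mapping. The {\it centre} of $\la$ is
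$\la(0)$. Our algebras are separable, so $\la$ has radial limits almost
everywhere. Attached discs and the set $\De(Q)$ are defined as in the
Introduction. Any point of an attached disc becomes its centre after a
M\"obius change of the variable.

We need the following known results.
\begin{itemize}
\item[(A)] Let $w$ be a measurable function on $\bbT$ whose values are
positive definite matrices, with $w$ and $w^{-1}$ bounded. Then
$w=\Ga^*\Ga$ a.e., where $\Ga$ and $\Ga^{-1}$ are bounded and
holomorphic in $\bbD$ \cite{WM}.
\item[(B)] If $B$ is a function algebra and an open set
$\Omega\subseteq\cM_B$ does not meet the Shilov boundary, then
$\sup_\Omega|f|\leq\sup_{\partial\Omega}|f|$ for all $f\in B$ (Rossi's
principle, \cite[Ch.~III]{Gam}). In particular, $\Omega$ cannot be
nonempty and closed.
\item[(C)] Let $\rho\geq0$ be a continuous function on a normal variety
$X$. Then the infimum of $\int\rho\circ\la$ over the continuous
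mappings $\la:\ov\bbD\to X$ which are holomorphic in $\bbD$ and have
centre $x$ is a plurisubharmonic function of $x$
\cite[Theorem~1.1]{DF1}.
\item[(D)] If a plurisubharmonic function on an affine variety, or on a
ball in $\bbC^n$, is nonpositive on a compact set $Q$, then it is
nonpositive on $\wh Q$ (\cite{Na,FN}; see also \cite[Section~1]{DF1}).
\item[(E)] Let $u$ be plurisubharmonic on a dense Zariski open subset
of a normal variety $X$ and bounded near each point of $X$. Then its
upper limit is plurisubharmonic on $X$ \cite{GR}.
\item[(F)] A closed convex set $C$ in a Riemannian manifold is the
closure of a connected totally geodesic submanifold which is open in
$C$ \cite[Theorem~1.6]{CG}.
\end{itemize}

The first lemma is a variant of the usual plurisubharmonic form of (B).

\begin{lemma}\label{maxpr}
Let $B$ be a function algebra, let $F\subseteq\cM_B$ be a closed set
containing the Shilov boundary, and let $\pi:\cM_B\to\bbC^n$ have
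components in $B$. Suppose that $\pi(\cM_B\setminus F)$ lies in an
algebraic set $Z$. Let $u$ be a continuous plurisubharmonic function on
a smooth Zariski open subset $U$ of $Z$. If $u$ is bounded above on
$U\cap\pi(\cM_B)$ and $u\leq0$ on $U\cap\pi(F)$, then $u\leq0$ on
$U\cap\pi(\cM_B)$.
\end{lemma}
\begin{proof}
Put $C=\pi(\cM_B)$ and suppose that $u(y_0)>0$ for some
$y_0\in U\cap C$. Take a polynomial $s$ which vanishes on
$Z\setminus U$ but not at $y_0$. For small $\ep>0$, the function
\[
\psi=u+\ep\log|s|+\ep\|y\|^2
\]
is greater at $y_0$ than anywhere on $U\cap\pi(F)$. Its superlevel sets
in $U\cap C$ are compact. Hence it attains its maximum over $U\cap C$
at a point $y_1\notin\pi(F)$. The function $\psi-\ep\|y-y_1\|^2$ is
still plurisubharmonic, and its maximum at $y_1$ is strict. Choose
linear functions on $\bbC^n$ as local coordinates in $U$, and a small
coordinate ball $\Omega$ around $y_1$ whose closure misses $\pi(F)$. By
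(D), applied in a slightly larger ball, there is a polynomial $q$ such
that $|q(y_1)|>\sup_{C\cap\partial\Omega}|q|$. This contradicts (B) for
$q\circ\pi$ and the open set $\pi^{-1}(\Omega)$.
\end{proof}

\begin{lemma}\label{small}
Let $O$ be a dense Zariski open subset of a variety $X$. For each
compact set $C\subseteq X$ there is a compact set $C'\subseteq O$ with
the following property: every point of $C$ is the centre of a mapping
$\la$ into $X$ which is holomorphic near $\ov\bbD$ and satisfies
$\la(\bbT)\subseteq C'$.
\end{lemma}
\begin{proof}
A resolution of singularities is proper and surjective, so we may
assume that $X$ is smooth. In local coordinates, each point is the
centre of a small linear disc whose boundary misses the nowhere dense
analytic set $X\setminus O$. Small translates of this disc serve the
nearby points. It remains to use the compactness of $C$.
\end{proof}

\section{Factorization and gluing of discs}

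The next lemma is the version of (A) for the group $\GC$
(cf.\ \cite{Do} and \cite[Ch.~8]{PS}). We include the proof together
with the estimates that we need.

\begin{lemma}\label{facto}
Let $a:\bbT\to\GC$ be bounded and measurable. There exists
$\Ga\in\cB$ such that $\Ga(0)$ is positive definite,
\[
\Ga(\ze)\in Ga(\ze)\quad\text{a.e.},\qquad
\ell(\Ga(0))\leq\int\ell\circ a.
\]
If $\int\ell\circ a_n\to0$, then the corresponding $\Ga_n$ tend to $e$
at the origin and in measure on $\bbT$. If $a$ is rational, then so is
$\Ga$.
\end{lemma}
\begin{proof}
Apply (A) to $w=a^*a$. Then $\Ga=ka$ on $\bbT$, where $k(\ze)$ is
unitary. Let $p$ be a regular function on $\mathrm{GL}(m,\bbC)$ which
is right $\GC$-invariant. The function
$p^\sharp(x)=\ov{p((x^*)^{-1})}$ has the same properties and equals
$\ov p$ on the unitary group. Therefore $p\circ\Ga$ and
$p^\sharp\circ\Ga$ are bounded holomorphic functions with conjugate
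boundary values, and they are constant. Since $\GC$ is reductive,
finitely many such $p$ separate the cosets $x\GC$. Thus $\Ga$ takes
values in a single coset $k_0\GC$, with $k_0$ unitary. Replacing $\Ga$
by $k_0^{-1}\Ga$, we get $\Ga\in\cB$ and $k(\ze)\in G$. A constant
factor from $G$ makes $\Ga(0)$ positive. The estimate holds because
$\ell\circ\Ga$ is subharmonic.

Put $\ep=\int\ell\circ a$, and let $h$ be the outer function with
$|h|=\exp(-\ell\circ a)$ on $\bbT$ and $h(0)=\exp(-\ep)$. Then
$\|h\Ga\|\leq1$ and $h(0)\Ga(0)\geq\exp(-2\ep)$. For a unit vector $y$
this gives
\[
\int\|h\Ga y-y\|^2\leq2-2h(0)\langle\Ga(0)y,y\rangle\leq4\ep .
\]
Similarly, $\int|h-1|^2\leq2\ep$. The assertion on convergence follows.

If $a$ is rational, then $q\,a^*a$ agrees on $\bbT$ with a matrix
polynomial for some scalar polynomial $q\neq0$, say of degree $r$.
Hence $q\Ga^*=q\,a^*a\,\Ga^{-1}\in H^\infty$. So $\ze^r\ov q\,\Ga$
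belongs to $H^\infty$ and has no Fourier coefficients of index greater
than $r$. It is therefore a polynomial, and $\Ga$ is rational.
\end{proof}

\begin{corollary}\label{corre}
Let $Q$ be a compact $G$-invariant subset of an affine $\GC$-variety.
Let $\la$ be an analytic disc in this variety such that $d_Q\circ\la$
is bounded on $\bbT$. Then there is $b\in\GC$ such that
$\ell(b)\leq\int d_Q\circ\la$ and $b\la(0)$ is the centre of a disc
attached to $Q$.
\end{corollary}
\begin{proof}
Choose a measurable $a$ with $a(\ze)\la(\ze)\in Q$ and
$\ell(a(\ze))=d_Q(\la(\ze))$. The disc $\Ga\la$ is attached to $Q$, and
we take $b=\Ga(0)$.
\end{proof}

We shall glue discs from one of two classes. The class $\cH$ consists
of the mappings into $\GC$ which are holomorphic near $\ov\bbD$. Given
a vector $v$ in a finite dimensional $G$-module, the class $\cR$
consists of the rational mappings $\beta$ of $\bbC$ into $\GC$ such
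that $\beta$ has no poles on $\bbT\cup\{0\}$ and $\beta v$ has no poles
in $\ov\bbD$. Both classes contain the constants and are stable under
left multiplication by constants. An {\it integrand} is a function
$\phi(\ze,x)$ on $\bbT\times\GC$ which is measurable in $\ze$,
continuous in $x$, and satisfies $0\leq\phi\leq c(1+\ell(x))$ for some
$c$.

\begin{proposition}\label{glue}
Let $\cL$ be $\cH$ or $\cR$. Suppose that a function $\rho\geq0$ on
$\GC$ satisfies $\rho(ax)\leq\rho(x)+2\ell(a)$ for all $a,x\in\GC$, and
put
\[
u(x)=\inf\Big\{\int\rho\circ\beta:\ \beta\in\cL,\ \beta(0)=x\Big\}.
\]
Then $u$ is continuous and plurisubharmonic, $0\leq u\leq\rho$, and
$u(ax)\leq u(x)+2\ell(a)$. Moreover, let $S\subseteq\bbT$ be measurable
and let $\phi$ be an integrand such that $\phi(\ze,\cdot)=\rho$ for
$\ze\notin S$. Then, for every $\beta\in\cL$,
\begin{equation}\label{gluei}
\inf_{\substack{\alpha\in\cL\\ \alpha(0)=\beta(0)}}
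\int\phi(\ze,\alpha(\ze))\,d\si
\leq\int_S\phi(\ze,\beta(\ze))\,d\si
+\int_{\bbT\setminus S}u\circ\beta\,d\si.
\end{equation}
\end{proposition}
\begin{proof}
The inequalities for $u$ are obvious, and they imply its continuity.
Fix the centre $\beta(0)$ and denote the left-hand side of
(\ref{gluei}) by $J(\phi)$, for any integrand $\phi$. Given a
measurable set $I\subseteq\bbT$ and $\delta\in\cL$ with $\delta(0)=e$,
define a new integrand by
\[
\phi'(\ze,x)=\int\phi(\ze,x\delta(\theta))\,d\si(\theta)\quad(\ze\in I),
\qquad \phi'(\ze,x)=\phi(\ze,x)\quad(\ze\notin I).
\]
We claim that $J(\phi)\leq J(\phi')$.

Let $\alpha\in\cL$ have the given centre. Take a finite Blaschke
product $b$ which vanishes at $0$ and at each pole of $\alpha$ in
$\bbD$, to an order exceeding the sum of the orders of the poles of
$\alpha$ and $\alpha^{-1}$ at that point. By the Fej\'er--Riesz
theorem, there are polynomials $q_n$ such that $|q_n|\leq1$ on $\bbT$,
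$|q_n|$ is not constant there, and $|q_n|$ tends a.e.\ to the
characteristic function of $I$. For $\theta\in\bbT$, set
\[
\alpha_{n,\theta}(z)=\alpha(z)\,\delta\big(\theta\,b(z)q_n(z)\big).
\]
This mapping has the same centre as $\alpha$, and it belongs to $\cL$
for all but finitely many $\theta$. For $\cH$ this is clear. For $\cR$,
the mapping $\alpha_{n,\theta}\alpha^{-1}$ is holomorphic at the poles
of $\alpha$ in $\bbD$, by the choice of $b$. Hence $\alpha_{n,\theta}v$
is holomorphic at these points. At the other points of $\ov\bbD$ it is
holomorphic because $\delta v$ has no poles in $\ov\bbD$. Finally,
$\alpha_{n,\theta}$ can have a pole on $\bbT$ only at a point where
$|q_n|$ equals the modulus of a pole of $\delta$. This excludes
finitely many $\theta$.

Following \cite{Po,BS}, we average over $\theta$ and get
\[
J(\phi)\leq\int\Phi(\ze,|q_n(\ze)|)\,d\si(\ze),\qquad
\Phi(\ze,r)=\int\phi\big(\ze,\alpha(\ze)\delta(r\theta)\big)\,d\si(\theta).
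\]
The function $\Phi$ is bounded on $\bbT\times[0,1]$, since
$\ell\circ\delta$ has only finitely many singularities in $\ov\bbD$ and
they are logarithmic. It is continuous in $r$ at $r=0$ and at $r=1$.
Letting $n\to\infty$, we obtain
$J(\phi)\leq\int\phi'(\ze,\alpha(\ze))\,d\si$. This proves the claim.

Let $\ep>0$. Split $\bbT\setminus S$ into finitely many measurable sets
$I_j$ and choose points $x_j$ so that $\ell(\beta(\ze)x_j^{-1})<\ep$ on
$I_j$. Take $\delta_j\in\cL$ with $\delta_j(0)=e$ and
$\int\rho(x_j\delta_j)<u(x_j)+\ep$. For $\ze\in I_j$,
\[
\int\rho\big(\beta(\ze)\delta_j(\theta)\big)\,d\si(\theta)
\leq u(x_j)+3\ep\leq u(\beta(\ze))+5\ep .
\]
Apply the claim successively to the pairs $I_j,\delta_j$, and estimate
the last infimum by its value at $\beta$. This gives (\ref{gluei}).

For $S=\emptyset$ we get $u(\beta(0))\leq\int u\circ\beta$ for all
$\beta\in\cL$. The translates of the big Bruhat cell cover $\GC$ by
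rational charts, and small linear discs in these charts belong to both
classes. Hence $u$ is plurisubharmonic.
\end{proof}

\section{Analytic structure in the principal part}

In this section, $A$ is an arbitrary invariant algebra on $M$. Passing
to a quotient of $M$, we assume that $A$ separates points, so that
$M\subseteq\cM_A$. Fixing a base point, we regard functions on $M$ as
functions on $G$. Let $A_\fin$ be the dense subalgebra of those
$f\in A$ whose translates span a finite dimensional space. Its elements
extend to regular functions on $\GC$, and it is stable under left
translations by $\GC$. Set
\begin{align*}
H&=\{h\in\GC:\ f(h)=f(e)\ \text{for all}\ f\in A_\fin\},\\
E&=\{x\in\GC:\ |f(x)|\leq\|f\|\ \text{for all}\ f\in A_\fin\}.
\end{align*}
Then $f(xh)=f(x)$ for $f\in A_\fin$, $x\in\GC$, $h\in H$. Thus $H$ is
an algebraic subgroup, $E$ is closed, and $GH\subseteq E=GEH$. For
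$x\in E$, the evaluation at $x$ extends to a point $\ev_x$ of $\cM_A$.
It belongs to $M$ if and only if $x\in GH$. The {\it principal part} of
$\cM_A$ is the set
\[
\cM_A^\circ=\{\ev_x:\ x\in E\}.
\]

For a subalgebra $\frn\subseteq\frg$, let $N$ and $\NC=N\exp(i\frn)$ be
the connected Lie subgroups corresponding to $\frn$ and $\frn+i\frn$.
They need not be closed. However, $G\NC=G\exp(i\frn)$ is a closed
submanifold of $\GC$, and it contains the closure of $\NC$.

\begin{theorem}\label{princ}
The principal part is open in $\cM_A$, and its closure is $\De(M)$.
There exist a subalgebra $\frn\subseteq\frg$ and a domain
$D\subseteq\NC$ such that $E\subseteq G\NC$ and $GD$ is open and dense
in $E$. For every $x\in GD$, the point $\ev_x$ is the centre of an
analytic disc in $\cM_A$ attached to $M$.
\end{theorem}

By the Hilbert basis theorem, there is a finite dimensional invariant
subspace $W\subseteq A_\fin$ such that the equations $f(h)=f(e)$,
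$f\in W$, already define $H$. Let $V$ be the dual space,
$\pi:\cM_A\to V$ be the restriction mapping, and $v=\pi(\ev_e)$. Then
$O=\GC v$ is isomorphic to $\GC/H$, and $\pi(\cM_A)$ is contained in
the closure $Y$ of $O$.

\begin{lemma}\label{openp}
$\cM_A^\circ=\pi^{-1}(O)$. This set is open, and $\pi$ maps it
homeomorphically onto $Ev$.
\end{lemma}
\begin{proof}
Let $\pi(\varphi)=xv$ and $f\in A_\fin$. The orbit $O$ is Zariski open
in $Y$, and $f$ is a regular function on it. Hence there are
polynomials $s,q$ on $V$ such that $s(xv)\neq0$ and $sf=q$ on $O$.
Applying $\varphi$, we get $\varphi(f)=f(x)$. Thus $x\in E$ and
$\varphi=\ev_x$. The rest follows since $\pi:\pi^{-1}(O)\to O$ is
continuous, injective, and proper.
\end{proof}

By the maximum principle, a disc $\beta\in\cB$ whose boundary values
belong to $E$ lies in $E$. Correcting an arbitrary $\beta\in\cB$ as in
Corollary~\ref{corre}, we get
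\begin{equation}\label{subme}
d_E(\beta(0))\leq\int d_E\circ\beta .
\end{equation}
In particular, $d_E$ is plurisubharmonic.

\begin{lemma}\label{shape}
There is a subalgebra $\frn\subseteq\frg$ such that $E\subseteq G\NC$
and the interior $E^\circ$ of $E$ in $G\NC$ is dense in $E$. The set
$D=E^\circ\cap\NC$ is a domain in $\NC$, and $E^\circ=GD$.
\end{lemma}
\begin{proof}
The geodesics of the symmetric space $G\backslash\GC$ are the curves
$G\exp(it\xi)x$, $\xi\in\frg$. If $x$ and $\exp(i\xi)x$ belong to $E$,
then the bounded strip $\exp(z\xi)x$, $0\leq\im z\leq1$, has its
boundary in $E$; hence it lies in $E$ (cf.\ \cite{GL}). So
$G\backslash E$ is convex. By (F), there are a point $x_1\in E$ and a
linear subspace $\frn_1\subseteq\frg$ such that
\[
E\subseteq G\exp(i\frn_1)x_1,\qquad
\exp(i\xi)x_1\in E\quad\text{for all small}\ \xi\in\frn_1 .
\]

We show that $\frn_1$ is a subalgebra. Let $\xi,\eta\in\frn_1$ and put
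$w=\xi+i\eta$, $b=\frac i2[\xi,\eta]$. Then $b^*=b$ and $[w^*,w]=-4b$.
For small real $t$, consider the disc $y_t(z)=\exp(tzw+t^2b)$. If
$|z|=1$, then the terms of order $t^2$ in the Campbell--Hausdorff
formula cancel, and
\[
y_t^*y_t=\exp\big(2it(\xi\im z+\eta\re z)+O(t^3)\big).
\]
Therefore $d_E(y_tx_1)=O(t^3)$ uniformly on $\bbT$. By (\ref{subme}),
$d_E(\exp(t^2b)x_1)=O(t^3)$. Thus the distance from $\exp(t^2b)$ to
$G\exp(i\frn_1)$ is $O(t^3)$, and this means that
$[\xi,\eta]\in\frn_1$.

Since $e\in E$, we have $x_1^{-1}=g\exp(i\xi)$ for some $g\in G$ and
$\xi\in\frn_1$. Then $G\exp(i\frn_1)x_1=G\NC$, where
$\frn=\operatorname{Ad}(g)\frn_1$. The submanifold given by (F) has the
same dimension as $G\backslash G\NC$, so it is open there. Hence
$G\backslash E^\circ$ is connected and dense in $G\backslash E$. The
assertions on $D$ follow from the decomposition $\NC=N\exp(i\frn)$.
\end{proof}

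The tangent space to $G\NC$ at $gy$, where $g\in G$ and $y\in\NC$, is
$g(\frg+i\frn)y$. Its maximal complex subspace is $gy(\frn+i\frn)$.
Consequently,
\begin{equation}\label{leaf}
\text{a holomorphic disc in $G\NC$ which meets $\NC$ lies in $\NC$.}
\end{equation}

We call $\beta\in\cB$ {\it admissible} if $\beta(\bbD)\subseteq E$ and
$\beta(\ze)\in E^\circ$ on a subset of $\bbT$ of positive measure. Put
$\Sigma(\beta)=\{\ze\in\bbT:\ \beta(\ze)\notin GH\}$. The following
lemma is the main step.

\begin{lemma}\label{step}
Let $\beta$ be admissible, $\beta(0)=x\in D$, and $\ep>0$. There is an
admissible $\beta'$ such that $\beta'(0)=x$, $\si(\Sigma(\beta'))<\ep$,
and $\|\beta'-\beta\|<\ep$ on $\bbT\setminus\Sigma(\beta)$ outside a
set of measure less than $\ep$.
\end{lemma}
\begin{proof}
Let $u$ be the function of Proposition~\ref{glue} for the class $\cH$
and
\[
\rho=d_E+\min\{1,d_{GH}\}.
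\]
It is right $H$-invariant, so it is a continuous plurisubharmonic
function on $O$. It vanishes on $Gv$ and does not exceed $1$ on
$Ev=O\cap\pi(\cM_A)$. By Lemma~\ref{maxpr} with $F=M$,
\begin{equation}\label{uzero}
u=0\quad\text{on}\ E.
\end{equation}

Choose a set $R\subseteq\bbT$ such that $0<\si(R)<\ep/2$ and $\beta(R)$
is contained in a compact set $C\subseteq E^\circ$. This part of the
boundary is reserved for restoring the centre. Let
$S=R\cup(\bbT\setminus\Sigma(\beta))$ and
\[
\phi(\ze,y)=d_E(y)+\min\{1,\|y-\beta(\ze)\|\}\quad(\ze\in S),\qquad
\phi(\ze,y)=\rho(y)\quad(\ze\notin S).
\]
Apply (\ref{gluei}) to the discs $\beta(rz)$, $r<1$, which belong to
$\cH$ and lie in $E$. By (\ref{uzero}), the right-hand side tends to
$0$ as $r\to1$. Thus there are $\alpha_n\in\cH$ with centre $x$ such
that $\int d_E\circ\alpha_n\to0$, $\alpha_n\to\beta$ in measure on $S$,
and $d_{GH}\circ\alpha_n\to0$ in measure on $\bbT\setminus S$. The last
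convergence also holds on $\bbT\setminus\Sigma(\beta)$, hence on
$\bbT\setminus R$.

Choose $\ep_n\to0$ so that the measure of the set of $\ze\notin R$ with
$d_{GH}(\alpha_n(\ze))>\ep_n$ tends to $0$. Define bounded measurable
mappings $a_n:\bbT\to\GC$ as follows. Where
$d_{GH}\circ\alpha_n\leq\ep_n$, let $a_n\alpha_n\in GH$ and
$\ell(a_n)\leq\ep_n$. Elsewhere, let $a_n\alpha_n\in E$ and
$\ell(a_n)=d_E(\alpha_n)$. Then $\int\ell\circ a_n\to0$. Take $\Ga_n$
from Lemma~\ref{facto} and put $\beta_n=\Ga_n\alpha_n$. These discs lie
in $E$, and
\[
\beta_n(0)\to x,\qquad \beta_n\to\beta\ \text{in measure on}\ S,\qquad
\si(\Sigma(\beta_n)\setminus R)\to0 .
\]

It remains to move the centre back to $x$. Since
$\beta_n(0)x^{-1}\in G\NC$, we can write
$\beta_n(0)=g_n\exp(i\xi_n)x$, where $g_n\in G$, $\xi_n\in\frn$,
$g_n\to e$, and $\xi_n\to0$. By (\ref{leaf}), the boundary values of
$g_n^{-1}\beta_n$ belong to the closure of $\NC$. Let $C_1$ be a
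compact neighbourhood of $C$ in $E^\circ$, and let $R_n$ be the set of
$\ze\in R$ such that $\beta_n(\ze)\in C_1$. Then $\si(R_n)\to\si(R)$.
Let $h_n$ be the function in $H^2$ with $h_n(0)=1$ whose real part is
$1/\si(R_n)$ on $R_n$ and $0$ on $\bbT\setminus R_n$. Set
\[
\beta_n'=\exp(-ih_n\xi_n)\,g_n^{-1}\beta_n .
\]
We have $\exp(-ih_n\xi_n)\in G\exp(-i\xi_n\re h_n)$. Hence
$\beta_n'\in\cB$ and $\beta_n'(0)=x$. Outside $R_n$,
$\beta_n'(\ze)\in G\beta_n(\ze)$. On $R_n$, the point
$\exp(-i\xi_n/\si(R_n))g_n^{-1}\beta_n(\ze)$ belongs to $G\NC$, and its
distance to $C_1$ tends to $0$ uniformly. So
$\beta_n'(\ze)\in E^\circ$ on $R_n$ for large $n$. Thus $\beta_n'$ is
admissible and $\Sigma(\beta_n')\subseteq\Sigma(\beta_n)\cup R$.
Finally, the $h_n$ are bounded in $H^2$, whence $\beta_n'\to\beta$ in
measure on $S$. We may take $\beta'=\beta_n'$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{princ}]
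In view of Lemmas~\ref{openp} and~\ref{shape}, we have to construct the
discs and to identify $\De(M)$. By the $G$-invariance, we may assume
that $x\in D$. Starting with the constant disc $\beta_0=x$, apply
Lemma~\ref{step} with $\ep=2^{-k}$ to $\beta_k$ and denote the result
by $\beta_{k+1}$. By the Borel--Cantelli lemma, for almost every
$\ze\in\bbT$ the points $\beta_k(\ze)$ belong to $GH$ for large $k$ and
form a Cauchy sequence of matrices. The set $GH$ is closed in the space
of all matrices. Hence the limit $\beta_\infty(\ze)$ belongs to $GH$.

For $f\in A_\fin$, the holomorphic functions $f\circ\beta_k$ are
bounded by $\|f\|$ and converge a.e.\ on $\bbT$. Therefore they
converge in $\bbD$ to a holomorphic function whose boundary values are
$f\circ\beta_\infty$. It follows that $\la(z)=\lim\ev_{\beta_k(z)}$ is
an analytic disc in $\cM_A$ with centre $\ev_x$. Its radial limit at
almost every $\ze$ is $\ev_{\beta_\infty(\ze)}\in M$.

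Thus $\cM_A^\circ\subseteq\De(M)$. Conversely, let $\la$ be attached to
$M$. The disc $\pi\circ\la$ does not lie in the algebraic set
$Y\setminus O$, so it meets this set at a discrete set of points of
$\bbD$. By Lemma~\ref{openp}, $\la(\bbD)$ is contained in the closure
of $\cM_A^\circ$.
\end{proof}

\section{Hulls of orbits}

Now let $V$ be any finite dimensional complex $G$-module, $v\in V$, and
$M=Gv$. Let $O=\GC v$, let $Y$ be the closure of $O$, and let $H$ be
the stable subgroup of $v$ in $\GC$. For $A=P(M)$, the algebra $A_\fin$
consists of the restrictions of polynomials, because the isotypical
components of $C(M)$ are finite dimensional. So the notation agrees
with that of Section~3, $\cM_A=\wh M$, and $\cM_A^\circ=\wh M\cap O$.

\begin{theorem}\label{orbit}
Let $M=Gv$ be an orbit of a compact linear group.
\begin{itemize}
\item[\rm a)] The set $\De(M)$ is the closure of $\wh M\cap O$. It
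contains each point of $\wh M$ at which $Y$ is normal. In particular,
$\wh M=\De(M)$ if $Y$ is normal.
\item[\rm b)] In all cases, $\wh M=\De^n(M)$, where $n=\dim_\bbC Y$.
\end{itemize}
\end{theorem}

For the second assertion we have to consider varieties without an open
orbit, and to control the function $d_{\wh Q}$ as well as the hull.

\begin{proposition}\label{norma}
Let $X$ be a normal affine $\GC$-variety and let $Q\subseteq X$ be
compact and $G$-invariant. Suppose that
\begin{itemize}
\item[\rm 1)] $Q$ is a $G$-orbit which is Zariski dense in $X$, or
\item[\rm 2)] $d_Q$ is finite and continuous on $X$.
\end{itemize}
Then $\wh Q=\De(Q)$, and $d_{\wh Q}$ is finite, continuous, and
plurisubharmonic on $X$.
\end{proposition}
\begin{proof}
It is sufficient to find a finite plurisubharmonic function $u$ on $X$
such that
\begin{equation}\label{three}
u|_Q=0,\qquad u(ax)\leq u(x)+\ell(a),\qquad d_{\De(Q)}\leq u .
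\end{equation}
Indeed, then $u\leq0$ on $\wh Q$ by (D), and the second condition gives
$u\leq d_{\wh Q}$. Since $d_{\wh Q}\leq d_{\De(Q)}\leq u$, the three
functions coincide. They are both upper and lower semicontinuous, and
their zero sets agree.

In case 2), take the envelope (C) of $\rho=d_Q$. The first two
conditions in (\ref{three}) follow from its definition and
(\ref{lipsc}), and the third from Corollary~\ref{corre}.

In case 1), the orbit $\Omega=\GC Q$ is Zariski open and dense in $X$.
By Theorem~\ref{princ}, $d_{\De(Q)}=d_{\wh Q}$ on $\Omega$, and this
function is plurisubharmonic there by (\ref{subme}). Since $d_Q$ is
continuous on $\Omega$, Lemma~\ref{small} and Corollary~\ref{corre}
show that $d_{\De(Q)}$ is bounded on compact subsets of $X$. By (E),
the function
\[
u(x)=\limsup_{\Omega\ni y\to x}d_{\De(Q)}(y)
\]
is plurisubharmonic on $X$. It satisfies (\ref{three}); the last
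condition holds because $d_{\De(Q)}$ is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbit}]
The first assertion of a) is contained in Theorem~\ref{princ}. Let
$\nu_1:X_1\to Y$ be the normalization. It is equivariant and is an
isomorphism over $O$. Let $Q_1$ be the hull of $\nu_1^{-1}(M)$ in
$X_1$. By Proposition~\ref{norma}, $\nu_1(Q_1)\subseteq\De(M)$. Suppose
that $Y$ is normal at a point $y=\nu_1(x)$ of $\wh M$. Then the
conductor of $\bbC[X_1]$ in $\bbC[Y]$ contains a function $c$ with
$c(y)\neq0$. For $p\in\bbC[X_1]$ we have $cp^k\in\bbC[Y]$, so
\[
|c(y)|\,|p(x)|^k\leq\|c\|_{C(M)}\|p\|_{C(M)}^k
\]
for all $k$. Hence $x\in Q_1$. This proves a) and shows that
\begin{equation}\label{denor}
\De(M)=\nu_1(Q_1).
\end{equation}

Let us call a set $F\subseteq Y$ {\it tame} if $F=\nu(Q)$, where
$\nu:X\to Y$ is a finite surjective equivariant morphism, $X$ is normal
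and affine, $Q\subseteq X$ is compact and $G$-invariant, and $d_Q$ is
finite and continuous on $X$. The set $F_1=\De(M)$ is tame by
(\ref{denor}) and Proposition~\ref{norma}. Moreover,
$\wh M\subseteq F_1\cup Z_1$, where $Z_1$ is the non-normal locus of
$Y$ and $\dim Z_1<n$.

Suppose that $F=\nu(Q)$ is tame and
$M\subseteq F\subseteq\wh M\subseteq F\cup Z$ for a closed invariant
subvariety $Z\subseteq Y$. We construct a tame set $F'$ and a closed
invariant nowhere dense subvariety $Z'\subseteq Z$ such that
\begin{equation}\label{induc}
F\subseteq F'\subseteq\De(F),\qquad \wh M\subseteq F'\cup Z'.
\end{equation}
Let $\mu:X'\to Z$ be the normalization, and let
\[
T=\{(x,x')\in X\times X':\ \nu(x)=\mu(x')\}.
\]
Both projections of $T$ are finite, and the second is surjective. Let
$T'$ be the union of those irreducible components of $T$ which are
mapped onto components of $X'$. It is $\GC$-invariant. The projection
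$T'\to X'$ is proper and surjective. It is also open, since a finite
morphism of an irreducible variety onto a normal one is open
\cite[Ch.~3]{GR2}. Define
\[
Q'=\{x'\in X':\ (x,x')\in T'\ \text{for some}\ x\in Q\}.
\]
This set is compact and $G$-invariant, and $\mu(Q')\subseteq F$.
Furthermore,
\[
d_{Q'}(x')=\min\{d_Q(x):\ (x,x')\in T'\}.
\]
As the projection is proper and open, $d_{Q'}$ is finite and
continuous. By Proposition~\ref{norma}, $\wh{Q'}=\De(Q')$ and
$d_{\wh{Q'}}$ is continuous and plurisubharmonic. Hence
$F'=F\cup\mu(\wh{Q'})$ is contained in $\De(F)$. It is tame, with the
disjoint union of $X$ and $X'$ in the role of $X$.

Let $Z'$ be the union of the singular locus of $Z$ and the images in
$Z$ of the components of $T$ that are not in $T'$. Put
$U=Z\setminus Z'$. Then $\mu$ is an isomorphism over $U$ and
$\mu^{-1}(F\cap U)\subseteq Q'$. The function
$d_{\wh{Q'}}\circ\mu^{-1}$ on $U$ vanishes on $F\cap U$. It is bounded
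on $\wh M\cap U$ because $\mu$ is proper. By Lemma~\ref{maxpr}, it
vanishes on $\wh M\cap U$. Thus $\wh M\cap U\subseteq F'$, and
(\ref{induc}) holds.

If $n=0$, there is nothing to prove. Otherwise, $n-1$ such steps give a
compact set $F_n$ such that $M\subseteq F_n\subseteq\De^n(M)$ and
$\wh M\setminus F_n$ is finite. This finite set is open and closed in
$\wh M$, so it is empty by (B).
\end{proof}

Attached discs determine the algebra as well, up to normalization. For
spheres, results of this kind go back to Agranovsky and Val'sky
\cite{AV}.

\begin{proposition}\label{morer}
Let $M=Gv$, and let $X$ be the normalization of $Y$. A function
$f\in C(M)$ belongs to the closure of $\bbC[X]$ if and only if
$f\circ\la|_\bbT\in H^\infty$ for each disc $\la$ attached to $M$. In
particular, this condition characterizes $P(M)$ when $Y$ is normal.
\end{proposition}
\begin{proof}
An attached disc meets $Y\setminus O$ in a discrete set, so it lifts to
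$X$. Hence the condition is necessary. The functions satisfying it form
a closed invariant subspace of $C(M)$. Thus, for the converse, we may
assume that the translates of $f$ span a finite dimensional space, and
extend $f$ to $\GC$.

Let $h=k\exp(i\xi)\in H$, where $k\in G$ and $\xi\in\frg$, and let
$g\in G$. The strip $gk\exp(z\xi)v$, $0\leq\im z\leq1$, is attached to
$M$, because $\exp(i\xi)v=k^{-1}v$. The holomorphic extension of the
boundary values of $f$ to this strip agrees with $f(gk\exp(z\xi))$ on
$\bbR$, hence everywhere. Comparing the values at $z=i$, we get
$f(g)=f(gh)$. So $f$ is a regular function on $O$.

Let $\la$ be an attached disc with $\la(0)\in O$. Write $sf=q$ on $O$,
where $s,q$ are polynomials and $s(\la(0))\neq0$. The $H^\infty$
extension $\tilde f$ of $f\circ\la|_\bbT$ satisfies
$(s\circ\la)\tilde f=q\circ\la$. Therefore $|f(\la(0))|\leq\|f\|$. The
same holds for all functions in the span of the translates of $f$. By
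Lemma~\ref{small} and Corollary~\ref{corre}, each point of $O$ lying in
a given compact subset of $X$ can be moved to the centre of an attached
disc by an element of a fixed compact subset of $\GC$. Hence the
rational function $f$ is locally bounded on $X$. Since $X$ is normal,
$f\in\bbC[X]$.
\end{proof}

\begin{corollary}\label{exist}
If an invariant algebra $A$ on a homogeneous space $M$ of a compact Lie
group is not self-adjoint, then $\cM_A$ contains a nonconstant analytic
disc attached to $M$.
\end{corollary}
\begin{proof}
We use the notation of Section~3 and suppose that all attached discs
are constant. By Theorem~\ref{princ}, $\cM_A^\circ=M$. Then $M$ is open
in $\cM_A$, and $\cM_A=M$ by (B). Exhaust $A_\fin$ by finite
dimensional invariant subspaces $W=W_1\subseteq W_2\subseteq\cdots$.
Let $M_j\subseteq O_j\subseteq Y_j$ be the corresponding compact orbit,
complex orbit, and its closure in the dual of $W_j$. The images of the
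hulls $\wh{M_j}$ in $Y$ decrease to $\pi(\cM_A)\subseteq O$. Hence they
lie in $O$ for large $j$, and then $\wh{M_j}\subseteq O_j$ by
Lemma~\ref{openp}. On the other hand, $\wh{M_j}$ meets each
$\GC$-orbit in $Y_j$, by Lemma~\ref{small} and Corollary~\ref{corre}.
Thus $Y_j=O_j$. It follows that $Y_j$ is smooth and
$A_\fin\subseteq\bbC[Y_j]$, so $A=P(M_j)$. Now
Proposition~\ref{morer} gives $A=C(M)$.
\end{proof}

\section{Rational discs}

We keep the notation of Section~4. A {\it rational loop in $G$} is a
rational mapping $\gamma$ of $\bbC$ into $\GC$ such that
$\gamma(\bbT)\subseteq G$. If $\gamma v$ has no poles in $\bbD$, then
it is a rational disc whose entire boundary lies in $M$.

\begin{theorem}\label{ratio}
Suppose that $H$ is connected. Then the points $(\gamma v)(0)$, where
$\gamma$ runs over the rational loops in $G$ such that $\gamma v$ has
no poles in $\bbD$, are dense in $\De(M)$. If, in addition, $Y$ is
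normal, then they are dense in $\wh M$.
\end{theorem}
\begin{proof}
Let $u$ be the function of Proposition~\ref{glue} for the class $\cR$
and
\[
\rho(x)=d_{GH}(x)=\min_{h\in H}\ell(xh).
\]
It is right $H$-invariant, so we regard it as a function on $O$. It
vanishes on $M$. We first prove that it is bounded on $\wh M\cap O$.

Let $\la$ be a mapping into $Y$ which is holomorphic near $\ov\bbD$ and
satisfies $\la(\bbT)\subseteq O$. Let $z_0$ be one of the finitely many
points of $\bbD$ with $\la(z_0)\notin O$. The field of convergent
Puiseux series is algebraically closed, so the orbit mapping
$\GC\to O$ is surjective on points over this field. Hence
$\la(z_0+t^k)=\alpha(t)v$ for some $k\geq1$ and a meromorphic germ
$\alpha$ with values in $\GC$. Write $\alpha$ in a rational chart of
$\GC$ and truncate the Laurent series of its coordinates at a
sufficiently high order. We get a rational mapping $\beta$ into $\GC$
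such that $\alpha\beta^{-1}\to e$ as $t\to0$. Then $\beta v$ has no
pole at $0$. Choose $r>0$ so that $\beta$ has no poles in
$0<|t|\leq r$. For $0<|t_0|<r$, compose $\beta$ with a M\"obius mapping
of $\bbD$ onto $\{|t|<r\}$ that takes $0$ to $t_0$. The composition
belongs to $\cR$. Therefore
\[
u(\beta(t_0))\leq\max_{|t|=r}\rho(\beta(t)).
\]
Since $\alpha\beta^{-1}$ is bounded near $0$, the function $u\circ\la$
is bounded near $z_0$. Thus $u\circ\la$ is bounded and subharmonic
outside a finite set, and it obeys the maximum principle. By
Lemma~\ref{small}, $u$ is bounded on $\wh M\cap O$.

Now Lemma~\ref{maxpr} gives $u=0$ on $\wh M\cap O$. Let $y$ be a point
of this set and let $\ep>0$. There is $\beta\in\cR$ such that
$\beta(0)v=y$ and $\int\rho\circ\beta<\ep$. Hence there is a step
function $h:\bbT\to H$ with $\int\ell(\beta h)<\ep$. The connected
group $H$ is generated by its algebraic subgroups isomorphic to $\bbC$
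and to $\bbC^*$. So $h$ is a finite product of step functions with
values in such subgroups. Each factor is the a.e.\ limit of a sequence
of Laurent polynomials whose values on $\bbT$ stay in a fixed compact
subset of $\bbC$ or $\bbC^*$, respectively. To see this, approximate it
first by continuous functions (taking logarithms in the case of
$\bbC^*$), and then approximate these uniformly. Thus we may replace
$h$ by a rational mapping into $H$ without poles on $\bbT$, keeping the
inequality $\int\ell(\beta h)<\ep$.

Apply Lemma~\ref{facto} to $a=(\beta h)^{-1}$. The mapping $\Ga$ is
rational and has no poles in $\ov\bbD$, and $\gamma=\Ga\beta h$ is a
rational loop in $G$. The disc $\gamma v=\Ga\beta v$ has no poles in
$\ov\bbD$. Its centre is $\Ga(0)y$, and $\Ga(0)\to e$ as $\ep\to0$. It
remains to refer to Theorem~\ref{orbit},~a).
\end{proof}

\section{Examples}

The first example shows that one step is not always sufficient in
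Theorem~\ref{orbit}, even if $G$ is connected and $H$ is trivial.

\begin{example}
Let $G=\mathrm U(2)$ act by left multiplication on the space $X$ of
$2\times2$ matrices. The hull of $G$ in $X$ is the closed matrix ball
$B$. Put
\[
\tau=\begin{pmatrix}0&2\\ 1/2&0\end{pmatrix},\qquad
R=\{p\in\bbC[X]:\ p(x\tau)=p(x)\ \text{whenever}\ \det x=0\}.
\]
The algebra $R$ is $G$-invariant. It contains the ideal generated by
$\det$ and all invariants of the involution $x\mapsto x\tau$. Hence it
is finitely generated and its normalization is $\bbC[X]$. Let $Y$ be
its spectrum, embedded into a $G$-module, let $\nu:X\to Y$ be the
natural mapping, and let $M=\nu(G)$. The mapping $\nu$ identifies $x$
with $x\tau$ for singular $x$ and is otherwise injective. By
(\ref{denor}), $\De(M)=\nu(B)$. The matrices
\[
x(z)=\frac1{\sqrt2}\begin{pmatrix}z&1/z\\0&0\end{pmatrix},
\qquad \frac12\leq|z|\leq1,
\]
satisfy $x(z)\tau=x(1/(2z))$, and $x(z)\in B$ for $|z|=1$. So the
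annulus $\nu(x(z))$ has its boundary in $\nu(B)$ and lies in $\wh M$.
The matrix $x(1/\sqrt2)$ is fixed by the involution, and its norm is
$\sqrt5/2>1$. Its image belongs to $\wh M\setminus\De(M)$.\qed
\end{example}

If $H$ is disconnected, then discs with discontinuous boundary values
may be necessary.

\begin{example}
Let $G\subset\mathrm U(2)$ be generated by the matrices
$\operatorname{diag}(t,\ov t)$, $t\in\bbT$, and the transposition of
the coordinates. Let $v=(2,1/2)$. Then $Y=O$ is the hyperbola $zw=1$,
and $M$ consists of the circles $|z|=2$ and $|z|=1/2$ in it. The hull
is the annulus between them, and the universal covering of its interior
is an attached disc. An attached disc which is continuous on $\ov\bbD$
has its boundary in one of the circles, so it is constant. Here $H$ has
order $2$.\qed
\end{example}

The last example concerns algebras that are not finitely generated.

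\begin{example}
Let $A$ be the algebra on $\bbT^2$ spanned by the characters
$(p,q)\in\bbZ^2$ with $p+q\alpha\geq0$, where $\alpha$ is irrational
\cite{AS}. Then $N$ is a dense winding of the torus and $D$ is a
half-plane. Thus the group $\NC$ in Theorem~\ref{princ} need not be
closed. The principal part is the complement of a single point. This
point is a Gleason part \cite[Ch.~VII]{Gam}, so it lies on no
nonconstant disc, although it belongs to $\De(M)$.

The principal part need not be dense. For the semigroup of those
$(p,q,r)\in\bbZ^3$ for which $r>0$, or $r=0$ and $p,q\geq0$, the
maximal ideal space is the union of $\bbT^2\times\ov\bbD$ and
$\ov\bbD{}^2\times\{0\}$ \cite[Section~8]{Gi06}. The principal part is
$\bbT^2\times(\ov\bbD\setminus\{0\})$.\qed
\end{example}

\section{The Hilbert--Mumford criterion for arbitrary orbits}

In the last example, the $G$-fixed point of $\cM_A$ is reached from $M$
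by a chain of two one parameter semigroups, but not by a single one.
For this reason, Gichev suggested in \cite[Section~9]{Gi06} that the
Hilbert--Mumford criterion in Banach spaces should involve chains, and
he proved it for spherical orbits. A short compactness argument,
independent of the preceding sections, gives it for all orbits.

We say that a vector $v$ in a Banach $G$-module satisfies (N) if every
continuous $G$-invariant homogeneous polynomial of positive degree
vanishes at $v$. For a finite dimensional module, the classical
criterion states that (N) implies $\exp(it\xi)v\to0$ as $t\to+\infty$
for some $\xi\in\frg$.

\begin{theorem}\label{himum}
Let a compact connected Lie group $G$ have a strongly continuous
representation in a complex Banach space $V$, and let $v\in V$ satisfy
{\rm(N)}. Then there exist $n\leq\operatorname{rank}G$, commuting
elements $\xi_1,\dots,\xi_n\in\frg$, closed subspaces
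$V_1\supseteq\dots\supseteq V_{n+1}=\{0\}$, and vectors $v_k\in V_k$,
$v_1=v$, with the following properties. For $k\leq n$ and $t\geq0$, the
operator $\exp(it\xi_k)$ is densely defined in $V_k$ and extends to a
bounded operator in $V_k$, and
\[
\lim_{t\to+\infty}\exp(it\xi_k)v_k=v_{k+1}.
\]
\end{theorem}
\begin{proof}
Fix a maximal torus $T$ with Lie algebra $\frt$. We identify its
characters with linear forms on $\frt$ by
$\chi(\exp\xi)=\exp(i\langle\chi,\xi\rangle)$, and denote the weight
projections by $P_\chi$. Let $\Pi_j$ be the projection onto the sum of
the first $j$ isotypical components for $G$. The span of $G\Pi_jv$ is
finite dimensional, so it is the range of a continuous equivariant
projection. Composing invariant polynomials with this projection and
with $\Pi_j$, we see that $\Pi_jv$ satisfies (N) in this span. By the
classical criterion, there is $g_j\in G$ such that all weights of
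$g_j\Pi_jv$ lie in an open half-space bounded by a hyperplane through
$0$.

Passing to a subsequence, assume that $g_j\to g$. Let $S_1$ be the set
of $\chi$ with $P_\chi gv\neq0$. If $\chi\in S_1$, then
$\Pi_rP_\chi gv\neq0$ for some $r$. Hence $\Pi_rP_\chi g_jv\neq0$ for
large $j$, and $\chi$ is a weight of $g_j\Pi_jv$. So each finite subset
of $S_1$ lies in an open half-space, and $0$ does not belong to the
convex hull of $S_1$. Replacing $T$ by $g^{-1}Tg$, we may assume that
$g=e$.

Suppose that $S_k\subseteq S_1$ is nonempty. By the separation theorem,
there is $\xi_k\in\frt$ which is nonnegative on $S_k$ and does not
vanish identically on it. Put
$S_{k+1}=\{\chi\in S_k:\langle\chi,\xi_k\rangle=0\}$. The dimension of
the linear span decreases at each step, and $0\notin S_1$. Hence
$S_{n+1}=\emptyset$ for some $n\leq\dim T$. Let $V_k$ be the closed
linear span of the vectors $P_\chi v$, $\chi\in S_k$. Then $v\in V_1$.
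On finite linear combinations of the vectors spanning $V_k$, for $t>0$,
\[
\exp(it\xi_k)=\frac1\pi\int_{-\infty}^{\infty}
\frac{t}{t^2+s^2}\,\exp(s\xi_k)\,ds .
\]
The right-hand side is bounded uniformly in $t$. As $t\to+\infty$, it
tends to $0$ on $P_\chi v$ if $\chi\in S_k\setminus S_{k+1}$, and it
fixes $P_\chi v$ if $\chi\in S_{k+1}$. Therefore it converges strongly
on $V_k$ to a projection onto $V_{k+1}$. We define $v_{k+1}$ as the
image of $v_k$ under this projection.
\end{proof}

\end{document}
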